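# A short proof of the existence theorems for semilinear non-local Dirichlet problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biočić, Vondraček and Wagner proved two existence theorems for $-Lu=f(x,u)$ in an arbitrary bounded open set, with exterior and boundary measure data. One is a sub- and supersolution theorem, and the other treats nonpositive $f$. We obtain all cases of both from one minimization, one passage to the limit and the classical maximum principle for potentials. The proof uses no fixed point theorem, no equicontinuity estimate and no approximation of the data. It also weakens the integrability hypothesis of the second theorem.

## 1. The theorems

We work in the setting of [BVW]. Let $D\subset\mathbb R^d$, $d\ge2$, be bounded and open. Let $L=-\phi(-\Delta)$, where $\phi$ is a complete Bernstein function without drift such that
$$a_1(t/s)^{\delta_1}\le \phi(t)/\phi(s)\le a_2(t/s)^{\delta_2},\qquad t\ge s\ge1,$$
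for some $a_1,a_2>0$ and $0<\delta_1\le\delta_2<1$. Let $X$ be the Lévy process generated by $L$, assumed transient, and let $j(|x|)$ be its Lévy density. All functions are Borel, and "a.e." refers to Lebesgue measure.

For open $A\subset D$ and $x\in D$, put $\tau_A=\inf\{t\ge0:X_t\notin A\}$ and
$$G_Av(x)=\mathbb E_x\int_0^{\tau_A}v(X_t)\,dt=\int G_A(x,y)v(y)\,dy,\qquad H_Aw(x)=\mathbb E_x[w(X_{\tau_A});\,\tau_A<\tau_D].$$
Write $G=G_D$. The measure $H_A(x,\cdot)$ is carried by $D\setminus A$, and $H_Aw=w$ on $D\setminus A$. In [BVW], $H_Aw$ is written $P_A(w\mathbf 1_D)$.

The Poisson kernel is $P_A(x,z)=\int G_A(x,y)j(|y-z|)\,dy$. Fix a signed measure $\lambda$ on $D^c$ with $P_D|\lambda|<\infty$ on $D$. By Fubini's theorem,
$$P_A\lambda=G_Ak,\qquad k(y):=\int_{D^c}j(|y-z|)\,\lambda(dz),\qquad G|k|<\infty, \tag{1}$$
where $k=0$ wherever the integral does not converge absolutely.

Fix also a finite signed measure $\mu$ on the accessible part $\partial_MD$ of $\partial D$, with Martin integral $M_D\mu$. Put
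$$p=P_D\lambda=Gk,\qquad h=M_D\mu,\qquad g=p+h.$$

Throughout, $f:D\times\mathbb R\to\mathbb R$ is continuous in its second variable and satisfies
$$|f(x,t)|\le\rho(x)\Lambda(|t|),$$
where $\rho:D\to[0,\infty)$, and $\Lambda:[0,\infty)\to[0,\infty)$ is continuous. Write $f_u(x)=f(x,u(x))$.

A *weak dual solution* of
$$-Lu=f_u\ \text{ in }D,\qquad u=\lambda\ \text{ in }D^c,\qquad W_Du=\mu\ \text{ on }\partial D \tag{P}$$
is a function $u\in L^1(D)$ such that $\int u\psi=\int f_u\,G\psi+\int g\psi$ for all $\psi\in C_c^\infty(D)$. The boundary trace $W_D$ enters only through this definition. By the symmetry of $G$ and Fubini's theorem, the definition is equivalent to
$$u\in L^1(D),\qquad G|f_u|\in L^1_{\rm loc}(D),\qquad u=g+Gf_u\ \text{ a.e.} \tag{2}$$

**Theorem A.** *Let $\underline u\le\overline u$ belong to $L^1(D)\cap C(D)$, and put $b=|\underline u|\vee|\overline u|$. Consider the condition that, for every open $A\subset D$,*
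$$\underline u\le G_Af_{\underline u}+H_A\underline u+P_A\lambda,\qquad \overline u\ge G_Af_{\overline u}+H_A\overline u+P_A\lambda\qquad\text{a.e. on }A. \tag{3}$$
*Assume one of the following.*

- *(i) $\mu=0$, $G\rho\in C_0(D)$, $b$ is bounded, and (3) holds.*
- *(ii) $\mu=0$, $\Lambda$ is nondecreasing, $G(\rho\Lambda(b))\in C_0(D)$, and (3) holds.*
- *(iii) $\Lambda$ is nondecreasing, $G(\rho\Lambda(b))\in C_0(D)$, and for some $C>0$ we have $G(\rho\Lambda(b))\le C$, $\underline u\le g-C$ and $g+C\le\overline u$.*

*Then (P) has a weak dual solution $u\in L^1(D)\cap C(D)$ with $\underline u\le u\le\overline u$.*

**Theorem B.** *Let $f\le0$, $f(\cdot,0)=0$, $G\rho\in C_0(D)$ and $\lambda,\mu\ge0$. Assume that*
$$Gq_0<\infty\ \text{ a.e.},\qquad\text{where}\quad q_0(x)=\max_{0\le t\le h(x)}|f(x,t)|. \tag{4}$$
*Then (P) has a weak dual solution $u\in L^1(D)\cap C(D)$ with $0\le u\le g$.*

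**Theorem C.** *If $f$ is nonincreasing in its second variable, then any two weak dual solutions of (P) agree a.e.*

Theorem A is the existence part of [BVW, Theorem 3.6]. The further assumption made there, that $\underline u$ and $\overline u$ are weak dual sub- and supersolutions, is not needed separately.

Theorem B contains the existence part of [BVW, Theorem 3.10], which has two cases. In the first, $\mu=0$, so $q_0=0$. In the second, $\Lambda$ is nondecreasing and $\rho\Lambda(g)G\mathbf 1\in L^1(D)$, so
$$\int Gq_0=\int q_0\,G\mathbf 1\le\int\rho\Lambda(g)\,G\mathbf 1<\infty.$$
Thus (4) holds in both cases. Theorem C contains the uniqueness assertions of both theorems.

## 2. Previous proofs and what is new

The theorems of [BVW] extend results of Abatangelo [A] and of Bogdan, Jarohs and Kania [BJK] for the fractional Laplacian. In [BVW], the first theorem is proved with Schauder's theorem in $C_0(D)$ and the Arzelà–Ascoli theorem. The second is deduced from it through three limits:

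- $\lambda$ is approximated by compactly supported measures.
- $D$ is exhausted by Lipschitz sets.
- $M_D\mu$ is approximated by Green potentials.

The last limit needs an equicontinuity lemma, which rests on the Harnack inequality and on boundary limits of ratios of harmonic functions. Approximation of harmonic functions by potentials is still used in the 2026 paper [S] on spectral operators.

For monotone nonlinearities there are other approaches. Bogdan and Hansen [BH], building on Baalal and Hansen [BaH], characterize solvability in balayage spaces using Schauder's theorem and a domination principle. They announce a sequel on the non-monotone case, which I have not seen. Klimsiak and Rozkosz [KR, Theorem 5] solve (P) for nonincreasing $f$ by backward stochastic differential equations. Their integrability condition, like (4), involves $M_D\mu$ rather than $g$.

Without monotonicity, Klimsiak [K1, K2] develops sub- and supersolution methods for general classes of operators. The method of [K2] rests on a Deny-type compactness theorem and a Kato-type inequality.

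**What is new** is a single short proof of Theorems A and B that needs none of these fixed point theorems, compactness theorems for potentials, Kato inequalities or stochastic equations. It has two ideas.

1. The unknown is the source $v$ in $u=g+Gv$. Weak\* convergence of sources gives pointwise convergence of potentials by definition. Bounded nonlinearities are then handled by minimizing a functional on a ball of $L^\infty$.
2. The maximum principle bounds the absorption on $\{u>h\}$ by the potential $p$. This gives a tail estimate that treats exterior and boundary data together, without approximating either.

To my knowledge, Theorem B under hypothesis (4) is also new for non-monotone $f$. Section 6 shows that the improvement over [BVW] is strict.

The individual tools are classical. Truncation between a sub- and a supersolution is standard, and the variational treatment of integral equations goes back to Hammerstein [H]. Lemma 2 is Hunt's complete maximum principle with its usual proof (see [BG]); [BaH, BH] use this principle for semilinear equations. Our reading of (3) is close to the definition of supersolutions through supermedian functions in [K2].

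## 3. Linear facts

Put $U_m=\{x\in D:\operatorname{dist}(x,\partial D)>1/m\}$. We use only the following linear facts, which are also background for [BVW].

**(L1)** The Green function $G(x,y)$ is symmetric, $G(\cdot,y)$ is continuous on $D\setminus\{y\}$, and $G\mathbf 1$ is bounded. The killed semigroup $(P^D_t)$ is symmetric and strongly continuous on $L^2(D)$. Hence, for bounded $w$ not a.e. zero,
$$\int w\,Gw=\int_0^\infty\|P^D_{t/2}w\|_2^2\,dt>0.$$

**(L2)** By the strong Markov property,
$$Gv=G_Av+H_AGv$$
for open $A\subset D$, if $v\ge0$ or if $G|v|<\infty$ on $D$. In particular, $Gv=H_AGv$ when $v$ vanishes on $A$. By quasi-left-continuity, $\tau_{U_m}\uparrow\tau_D$ almost surely.

**(L3)** We have $p,h\in L^1(D)\cap C(D)$, and $H_Uh=h$ for every open $U\Subset D$ [Bi].

**(L4)** Harmonic functions are continuous [BGPR]. Precisely, let $w:D\to[0,\infty)$ be integrable and let $B\subset D$ be open. If $H_Uw=w$ for all open $U\Subset B$, then $w$ is continuous on $B$.

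## 4. Three lemmas

**Lemma 1 (bounded nonlinearities).** *Let $N:D\times\mathbb R\to\mathbb R$ be bounded, and continuous in its second variable. Then there is a bounded $v$ with $v=N(\cdot,Gv)$ on $D$.*

*Proof.* On the ball $\mathcal B=\{v\in L^\infty(D):\|v\|_\infty\le\sup|N|\}$ define
$$J(v)=\int_D\Big(\tfrac12\,v(x)Gv(x)-\int_0^{Gv(x)}N(x,t)\,dt\Big)dx.$$
Suppose $v_n\to v$ weak\* in $\mathcal B$. Since $G(x,\cdot)\in L^1(D)$, we have $Gv_n\to Gv$ pointwise. The convergence is bounded, so it also holds in $L^1(D)$, and therefore $J(v_n)\to J(v)$. As $\mathcal B$ is weak\* sequentially compact, $J$ has a minimizer $v\in\mathcal B$.

Put $w=N(\cdot,Gv)-v$. By convexity, $v+\varepsilon w\in\mathcal B$ for $0\le\varepsilon\le1$. Using the symmetry of $G$,
$$0\le\frac{d}{d\varepsilon}J(v+\varepsilon w)\Big|_{\varepsilon=0+}=\int\big(v-N(\cdot,Gv)\big)\,Gw=-\int w\,Gw.$$
By (L1), $w=0$ a.e. Changing $v$ on a null set does not change $Gv$, so we can arrange that $v=N(\cdot,Gv)$ everywhere. ∎

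Let $\mathcal S$ be the set of functions $s:D\to[0,\infty]$ such that $H_As\le s$ a.e. for each open $A\subset D$. It is closed under addition. By (L2), it contains $Gw$ for every $w\ge0$.

**Lemma 2 (maximum principle).** *Let $s\in\mathcal S$ and $G|v|<\infty$ a.e. If $Gv\le s$ a.e. on $\{v>0\}$, then $Gv\le s$ a.e. on $D$.*

*Proof.* Put $s'=s+Gv^-\in\mathcal S$. The set $E=\{v>0\}\cap\{Gv^+\le s'\}$ differs from $\{v>0\}$ by a null set. Let $K\subset E$ be compact and put $A=D\setminus K$. We have $G(v\mathbf 1_K)\le s'$ at every point of $K$, and $K$ carries $H_A(x,\cdot)$. So (L2) gives
$$G(v\mathbf 1_K)=H_AG(v\mathbf 1_K)\le H_As'\le s'\quad\text{a.e.}$$
Let $K$ run through an increasing sequence that exhausts $E$ up to a null set. Monotone convergence gives $Gv^+\le s+Gv^-$ a.e. ∎

**Lemma 3 (semicontinuity).**

- *(a) If $v\ge0$, $s\in C(D)$ and $Gv\le s$ a.e., then $Gv\le s$ everywhere.*
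- *(b) If $|v|\le q<\infty$ and $Gq\in C(D)$, then $Gv\in C(D)$.*

*Proof.* By (L1) and Fatou's lemma, $Gw$ is lower semicontinuous for every $w\ge0$. In (a), the set $\{Gv>s\}$ is therefore open and null, hence empty. In (b), both functions $\pm Gv=G(q\pm v)-Gq$ are lower semicontinuous. ∎

## 5. Proofs of the theorems

### The construction for Theorems A and B

In Theorem B, put $\underline u=0$ and $\overline u=g$. In both theorems, define
$$F(x,t)=f\big(x,(t\wedge\overline u(x))\vee\underline u(x)\big),\qquad q(x)=\max_{t\in\mathbb R}|F(x,t)|<\infty.$$
In Theorem A we have $q\le c\rho$ for a constant $c$ in case (i), and $q\le\rho\Lambda(b)$ in cases (ii) and (iii). So $Gq\in C(D)$ by Lemma 3(b). In Theorem B, $g$ is bounded on $U_m$, so $q\le c_m\rho$ on $U_m$ for a constant $c_m$. In both theorems, Lemma 3(b) therefore gives
$$G(q\mathbf 1_{U_m})\in C(D)\quad\text{for every }m. \tag{5}$$

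**Step 1: approximate solutions.** Apply Lemma 1 to $N(x,t)=\mathbf 1_{\{q\le n\}}(x)F(x,g(x)+t)$. We obtain bounded functions $v_n$ with
$$v_n=\mathbf 1_{\{q\le n\}}F(\cdot,u_n),\qquad u_n:=g+Gv_n.$$
In particular, $|v_n|\le q$.

**Step 2: tails.** We claim that there are functions $\varepsilon_m$, tending to $0$ a.e., such that
$$G(|v_n|\mathbf 1_{D\setminus U_m})\le\varepsilon_m\quad\text{for all }n,m. \tag{6}$$
In Theorem A, take $\varepsilon_m=G(q\mathbf 1_{D\setminus U_m})$.

In Theorem B, we have $v_n\le0$, and $|v_n|\le q_0$ on $\{u_n\le h\}$. It remains to control $w=|v_n|\mathbf 1_{\{u_n>h\}\setminus U_m}$. On $\{w>0\}$,
$$Gw\le G|v_n|=g-u_n<g-h=p.$$
Since $p=Gk\in\mathcal S$, Lemmas 2 and 3(a) give $Gw\le p$ on all of $D$. As $w$ vanishes on $U_m$, (L2) yields $Gw=H_{U_m}Gw\le H_{U_m}p$. So (6) holds with
$$\varepsilon_m=G(q_0\mathbf 1_{D\setminus U_m})+H_{U_m}p.$$
The first term tends to $0$ a.e. by (4) and dominated convergence. The second equals $Gk-G_{U_m}k$, which tends to $0$ because $\tau_{U_m}\uparrow\tau_D$.

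**Step 3: the limit.** Pass to a subsequence along which $v_n/q$ converges weak\* in $L^\infty(D)$, with the convention $0/0=0$. By (5), $G(x,\cdot)\,q\mathbf 1_{U_m}\in L^1(D)$. Hence $G(v_n\mathbf 1_{U_m})(x)$ converges as $n\to\infty$, for all $x$ and $m$. By (6), the sequence $Gv_n(x)$ is then Cauchy for a.e. $x$.

So $u_n$ converges a.e. to a finite function $\tilde u$, and $v_n\to v:=F(\cdot,\tilde u)$ a.e. By Fatou's lemma, $v$ also satisfies (6). Dominated convergence on $U_m$ now gives
$$\limsup_{n\to\infty}G|v_n-v|\le2\varepsilon_m\quad\text{for every }m.$$
Thus $G|v|<\infty$ a.e. and $\tilde u=g+Gv$ a.e. Setting $u:=g+Gv$, we have
$$v=F(\cdot,u)\ \text{ a.e.},\qquad |v|\le q.$$

It remains to show that $G|v|$ is locally bounded, that $u$ is continuous, and that $\underline u\le u\le\overline u$. Then $u\in L^1(D)$ and $v=f_u$ a.e., so (2) holds.

### End of the proof of Theorem A

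We have $G|v|\le Gq\in C(D)$, and $u$ is continuous by Lemma 3(b). In case (iii), $|u-g|\le Gq\le C$, which gives $\underline u\le u\le\overline u$.

In cases (i) and (ii), $g=Gk$. Put
$$s=\overline u-G(f_{\overline u}+k),\qquad w=v-f_{\overline u},\qquad\text{so that}\quad u-\overline u=Gw-s.$$
Since $|f_{\overline u}|\le q$, the function $s$ is continuous. By (1), the second inequality in (3) reads
$$\overline u\ge G_A(f_{\overline u}+k)+H_A\overline u\quad\text{a.e. on }A.$$
Subtract the identity (L2) for $f_{\overline u}+k$, all of whose terms are finite. This gives $s\ge H_As$ a.e. The choice $A=D$ shows that $s\ge0$ a.e., hence everywhere. Thus $s\in\mathcal S$.

By the definition of $F$, we have $w=0$ a.e. on $\{u>\overline u\}=\{Gw>s\}$. In particular, $Gw\le s$ a.e. on $\{w>0\}$. Lemma 2 gives $u\le\overline u$ a.e., and hence everywhere by continuity.

The same argument with $s=G(f_{\underline u}+k)-\underline u$ and $w=f_{\underline u}-v$ gives $\underline u\le u$. ∎

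### End of the proof of Theorem B

First, $h\in\mathcal S$. Indeed, for open $A\subset D$, (L3) and (L2) give
$$h(x)=H_{A\cap U_m}h(x)\ge\mathbb E_x[h(X_{\tau_A});\,\tau_A<\tau_{U_m}]\ \uparrow\ H_Ah(x)\qquad(m\to\infty).$$
Hence $g=p+h\in\mathcal S$.

We have $v\le0$, and $F(x,t)=0$ for $t\le0$. So a.e. on $\{|v|>0\}$ we have $u>0$, that is, $G|v|<g$. Lemmas 2 and 3(a) give $G|v|\le g$ everywhere. Therefore $G|v|$ is locally bounded and $0\le u\le g$.

For continuity, write
$$u=g-G(|v|\mathbf 1_{U_m})-G(|v|\mathbf 1_{D\setminus U_m}).$$
The first potential is continuous by (5) and Lemma 3(b). The second is at most $g$ and is harmonic in $U_m$ by (L2), so it is continuous there by (L4). Since $m$ is arbitrary, $u\in C(D)$. ∎

### Proof of Theorem C

Let $u_1,u_2$ be solutions and put $v=f_{u_1}-f_{u_2}$. By (2), $G|v|<\infty$ a.e. and $Gv=u_1-u_2$ a.e. Where $v>0$, monotonicity forces $u_1<u_2$. Lemma 2 with $s=0$ gives $u_1\le u_2$ a.e. Exchanging $u_1$ and $u_2$ finishes the proof. ∎

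## 6. Hypothesis (4) is strictly weaker

This example is not needed for the proofs. Let $D$ be the unit ball, $L=-(-\Delta)^{\alpha/2}$ with $0<\alpha<2$, and $\mu$ the surface measure. The classical formulas for the ball are
$$G\mathbf 1=c_1(1-|x|^2)^{\alpha/2},\qquad h=c_2(1-|x|^2)^{\alpha/2-1},\qquad P_D(x,z)=\frac{c_3(1-|x|^2)^{\alpha/2}}{(|z|^2-1)^{\alpha/2}|x-z|^d}.$$
Take the non-monotone nonlinearity
$$f(x,t)=-|t|^r(2+\sin t),\qquad \frac{2d+\alpha}{2d-\alpha}<r<\frac{2+\alpha}{2-\alpha}.$$
The upper bound on $r$ gives $\int h^r\,G\mathbf 1<\infty$. So (4) holds, and Theorem B applies to every $\lambda\ge0$ with $P_D\lambda<\infty$.

Now let $z_n=(1+2^{-n})e_1$ and $\lambda=\sum_{n\ge1}n^{-2}(|z_n|^2-1)^{\alpha/2}\delta_{z_n}$. Then $P_D\lambda<\infty$. On the ball with centre $(1-2^{-n})e_1$ and radius $2^{-n-1}$, we have $g\ge c\,n^{-2}2^{n(d-\alpha/2)}$. For any admissible $\rho$ and $\Lambda$, and every $n$,
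$$\int\rho\Lambda(g)\,G\mathbf 1\ \ge\ \int g^r\,G\mathbf 1\ \ge\ c'\,n^{-2r}\,2^{n(r(d-\alpha/2)-d-\alpha/2)}.$$
The right side tends to infinity by the lower bound on $r$. Hence [BVW, Theorem 3.10] does not apply to these data.
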